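\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm, bottom=3.2cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage[font=small,labelfont=bf,margin=1cm]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\PS}{\textup{\textsf{PSPACE}}}
\newcommand{\QBF}{\textsc{3-QBF}}

\title{\LARGE $3$-uniform Maker-Maker games are \PS-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Maker-Maker game, two players alternately pick vertices of a hypergraph, and the first to own a whole edge wins. Deciding whether the first player can force a win is easy when the edges have size at most~$2$. It was recently shown to be \PS-complete for hypergraphs of rank~$4$, and then for $4$-uniform hypergraphs. We settle the remaining case: the problem is \PS-complete for $3$-uniform hypergraphs, even of maximum degree at most~$18$. This completes the classification of Maker-Maker games by rank. It also separates them from Maker-Breaker games, which are solved in polynomial time in rank~$3$. The proof is a direct reduction from quantified Boolean formulas.
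\end{abstract}

\section{Introduction}\label{section1}

\hspace{\parindent}\textbf{Positional games.} In a \textit{positional game}, two players alternately pick vertices of a hypergraph whose edges are the winning sets. The subject goes back to Hales and Jewett \cite{HJ} and to Erd\H{o}s and Selfridge \cite{ES}; see \cite{Beck} for a general account. The \textit{Maker-Maker} convention generalizes tic-tac-toe: the first player to \textit{fill} an edge, that is, to own all its vertices, is the winner, and the game is drawn if nobody does. By strategy stealing \cite{HJ}, the second player never has a winning strategy, so the only question is whether the first player has one. In the \textit{Maker-Breaker} convention \cite{CE}, only the first player (Maker) tries to fill an edge, and the second (Breaker) wins by preventing this. The essential difference is that, in a Maker-Maker game, a defensive move may create a threat of its own and thereby interrupt an attack.

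\bigskip

\textbf{Algorithmic complexity.} A hypergraph has \textit{rank}~$k$ if its edges have size at most~$k$, and is \textit{$k$-uniform} if they all have size~$k$. Schaefer \cite{Schaefer} proved that Maker-Breaker games of rank~$11$ are \PS-complete. The size of the edges was brought down to~$6$ by Rahman and Watson \cite{RW}, to~$5$ by Koepke \cite{Koepke} and to~$4$ by Galliot \cite{Galliot}. In the other direction, following work of Kutz \cite{Kutz} on linear hypergraphs, Galliot, Gravier and Sivignon \cite{GGS} solved Maker-Breaker games of rank~$3$ in polynomial time (see also \cite{Bahack}).

Hardness results for Maker-Maker games were first obtained through a reduction of Byskov \cite{Byskov} from Maker-Breaker games, which increases the rank by one. Galliot and S\'enizergues \cite{GS4} went beyond this method and proved \PS-completeness in rank~$4$. Galliot \cite{Galliot} then extended their result to $4$-uniform hypergraphs of bounded maximum degree. Rank~$2$ is trivial, and rank~$3$ is left open in \cite{Galliot,GSu,GS4}. To our knowledge, it was not even known to be \textsf{NP}-hard. Table~\ref{tab:results} gives an overview.

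\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|} \hline
Rank & $\leq 2$ & $3$ & $\geq 4$ \\ \hline
Maker-Breaker & \textsf{P} & \textsf{P} \cite{GGS} & \PS-complete \cite{Galliot} \\ \hline
Maker-Maker & \textsf{P} & \PS-complete (Theorem~\ref{theo:main}) & \PS-complete \cite{GS4} \\ \hline
\end{tabular}
\caption{Complexity of deciding whether the first player has a winning strategy.}\label{tab:results}
\end{table}

\textbf{Mid-game positions.} Once some vertices have been picked, the two players no longer have the same edges left to fill. Such positions are instances of the \textit{achievement positional games} of Galliot and S\'enizergues \cite{GSu}, in which each player has their own winning sets. The closest result to ours is in that paper: $3$-uniform Maker-Maker games are \PS-complete after one prescribed round of play. That round need not be optimal, so the result does not apply to starting positions. In rank~$4$, the proof in \cite{GS4} obtains a starting position from an achievement positional game by adding a vertex to each edge. As its authors point out, this cannot work in rank~$3$, because achievement positional games of rank~$2$ are tractable.

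\bigskip

\textbf{Our contribution.} We prove that Maker-Maker games are \PS-complete on $3$-uniform hypergraphs of maximum degree at most~$18$. The size of the edges is best possible unless $\textsf{P}=\PS$.

We borrow several ideas from \cite{GS4}: the first player acts as the falsifier of a quantified formula, the second player disables clause gadgets with forcing moves, and \textit{trap-edges} through a common pair of vertices limit the forcing moves available to her. Pairs of vertices shared between gadgets, which combine into a global pairing strategy, are used in \cite{Galliot}. Two ingredients are new. The first is a clause gadget which a literal allows one to disable but not to use, although all its edges belong to both players. The second is a way of answering every possible first move when there is no edge of size~$2$ to force the opening.

Section~\ref{section2} contains the definitions and the statements of our results. The main theorem is proved in Section~\ref{section3}, and Section~\ref{section4} discusses some open questions.

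\section{Preliminaries and statements of the main results}\label{section2}

\subsection{Definitions}

A \textit{hypergraph} $H=(V,E)$ consists of a finite set $V$ of vertices and a set $E$ of nonempty subsets of $V$, called edges. The \textit{degree} of a vertex is the number of edges containing it. As in \cite{GS4}, the players are called Left (he) and Right (she), and Left starts. A player \textit{owns} the vertices that they have picked. An edge is \textit{dead} for a player if the opponent owns one of its vertices. A strategy is \textit{non-losing} if it guarantees a win or a draw.

A player has a \textit{threat at $z$} if $z$ is unpicked and the player would fill an edge by picking it. When we count threats, we count such vertices $z$. A move which creates a threat is \textit{forcing}.

\subsection{Elementary strategic principles}

Suppose that the player to move has no threat. If the opponent has two threats, then the opponent wins. If the opponent has a threat at $z$, then any move other than $z$ loses at once. When describing a strategy, we therefore always assume that our threats are blocked.

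We also need the standard pairing argument, in a form that applies to mid-game positions.

\begin{lemma}[Pairing Strategy]\label{lem:pairing}
Consider a position in which there are pairwise disjoint pairs of unpicked vertices such that every edge which is not dead for Left contains one of these pairs. Then Right has a non-losing strategy, whoever is to move.
\end{lemma}

\begin{proof}
Whenever Left picks a vertex of a pair whose other vertex is unpicked, Right picks that other vertex. Otherwise, she plays arbitrarily. Left never owns a whole pair, so he never fills an edge.
\end{proof}

\subsection{Statement of the main results}

\begin{theorem}\label{theo:main}
It is \PS-complete to decide whether the first player has a winning strategy for the Maker-Maker game on a $3$-uniform hypergraph. This remains true for hypergraphs of maximum degree at most~$18$ on which Maker can win the Maker-Breaker game in at most five moves.
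\end{theorem}

The last restriction shows that the difficulty comes entirely from the second player's ability to make threats. The theorem also completes the classification by rank.

\begin{corollary}\label{coro:rank}
Let $k \geq 1$. Maker-Maker games of rank~$k$ are solved in polynomial time if $k \leq 2$, and are \PS-complete if $k \geq 3$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{coro:rank} assuming Theorem~\ref{theo:main}]
In rank~$2$, Left wins if there is an edge of size~$1$ or if two edges of size~$2$ intersect. Otherwise, Lemma~\ref{lem:pairing} applies. For $k \geq 3$, hardness follows from Theorem~\ref{theo:main}. Membership in \PS{} holds in every rank, since the game lasts at most $|V|$ moves.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{section3}

Only hardness needs a proof. We reduce from \QBF, viewed as a game on a CNF formula with at most three literals per clause. Falsifier and Satisfier alternately give values to the variables in a prescribed order, starting with Falsifier, and Satisfier wins if the formula ends up true. Deciding which of them has a winning strategy is \PS-complete \cite{SM}.

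Let the variables be $x_1,y_1,\ldots,x_{n-1},y_{n-1}$, where $n \geq 2$. We give Falsifier one last variable $x_n$, and we add the literal $x_n$ to every clause. This does not change the winner, since Falsifier can set $x_n$ to false. Let $\phi$ be the resulting formula, and let $c_1,\ldots,c_m$ be its clauses, where $m \geq 1$. Each clause has at most four literals, one of which is $x_n$. We construct a $3$-uniform hypergraph $H$ on which Left has a winning strategy if and only if Falsifier has one on $\phi$.

\subsection{Idea of the construction}

Most vertices of $H$ are grouped into disjoint pairs, called \textit{switches}, and most edges consist of a switch together with a third vertex, called an \textit{activator} of that switch. A player who owns an activator can pick either vertex of the switch, force the opponent to pick the other, and keep the initiative. If there were no other edges, then Right would draw by Lemma~\ref{lem:pairing}.

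The other edges form the clause gadgets. Each gadget has a \textit{root} and two \textit{branches}, and a player who owns the root can win by forcing moves along an untouched branch. A true literal allows Right to close a branch with forcing moves. No literal allows a player to travel backwards along a branch and obtain the root, because the opponent's forced replies would create a threat.

The variables are switches. Left sets $x_k$ by picking a vertex of its switch, which Right must answer. Before answering, she can advance along a sequence of \textit{gates} and set $y_k$. She cannot go any further, since the next gate would hand Left an immediate threat; this is the trap-edge mechanism of \cite{GS4}. If Left does not set his variables first, then she goes through all the gates and makes $x_n$ true.

It remains to deal with the opening. A sequence of \textit{alarms} leads from every vertex to a switch $\{u,v\}$. Owning $u$ allows Right to close all the branches, and owning $v$ gives her access to the gates. Before she gets either of them, Left may use his first move to set all the variables as he likes. We do not prevent this. Instead, we use two copies of the variables and require Left to falsify $\phi$ in both. His first move can only corrupt one of them.

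\subsection{Definition of the game}

A switch is a designated set of two vertices, and all the switches below are pairwise disjoint. For a switch $\sigma$ and a vertex $z \notin \sigma$, we write $z \to \sigma$ to mean that $\{z\} \cup \sigma$ is an edge. We then say that $z$ \textit{activates} $\sigma$. For a set $S$ of vertices, $S \Rightarrow \sigma$ means that $z \to \sigma$ for all $z \in S$. The hypergraph $H$ consists of the following parts.

\begin{itemize}
\item \textbf{The start switch} is $O=\{u,v\}$.

\item \textbf{Two copies of the variables.} For $s \in \{1,2\}$, \textit{copy $s$} consists of:
\begin{itemize}[noitemsep,nolistsep]
\item[--] the \textit{variable switches} $X_k^s=\{x_k^s,\neg x_k^s\}$ for $1 \leq k \leq n$ and $Y_k^s=\{y_k^s,\neg y_k^s\}$ for $1 \leq k \leq n-1$, whose vertices are called \textit{literal vertices};
\item[--] the \textit{gates} $G_{k,\alpha}^s=\{g_{k,\alpha}^s,\bar g_{k,\alpha}^s\}$ for $0 \leq k \leq n$ and $\alpha \in \{1,2,3\}$, which are also switches. We call $k$ the \textit{level} of the gate, $g_{k,\alpha}^s$ its \textit{main vertex}, and $\bar g_{k,\alpha}^s$ its \textit{side vertex}.
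\end{itemize}
For all indices such that the switches involved exist, we set (see Figure~\ref{fig:copy}):
\[
v \to G_{0,\alpha}^s, \qquad g_{k,\alpha}^s \to G_{k+1,\alpha'}^s, \qquad g_{k,\alpha}^s \to Y_{k+1}^s, \qquad G_{k,\alpha}^s \Rightarrow X_k^s, \qquad X_k^s \Rightarrow Y_k^s.
\]

\begin{figure}[h]
\centering
\begin{tikzcd}[column sep=small]
v \arrow[r] & G_{0,\bullet} \arrow[rr] \arrow[dr] & & G_{1,\bullet} \arrow[rr] \arrow[dr] \arrow[d,Rightarrow] & & G_{2,\bullet} \arrow[r] \arrow[d,Rightarrow] & \cdots \arrow[r] & G_{n,\bullet} \arrow[d,Rightarrow] \\
 & & Y_1 & X_1 \arrow[l,Rightarrow] & Y_2 & X_2 \arrow[l,Rightarrow] & \cdots & X_n
\end{tikzcd}
\caption{One copy of the variables. Each $G_{k,\bullet}$ stands for three gates, and a single arrow leaving it starts from their main vertices.}\label{fig:copy}
\end{figure}

\item \textbf{Clause gadgets.} For each $(j_1,j_2) \in \{1,\ldots,m\}^2$, there is a gadget with a \textit{root} $r$ and two \textit{branches}. Each branch $\beta$ has six vertices $a,b,f,p,q,w$ of its own and three \textit{branch edges} (see Figure~\ref{fig:branch}):
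\[
\{r,b,w\}, \qquad \{w,a,p\}, \qquad \{q,a,f\}.
\]
The set $P_\beta=\{p,q\}$ is a switch, called the \textit{lock} of $\beta$. The branch comes with a further switch $D_\beta$, called its \textit{door}, and we set $D_\beta \Rightarrow P_\beta$. A literal vertex of copy $s$ \textit{occurs in $\beta$} if the corresponding literal occurs in the clause $c_{j_s}$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm}]
\draw[very thick] (0,1.2)--(2.8,0);
\draw[very thick] (2.8,0)--(6.4,0);
\draw[very thick] (2.8,-1.2)--(6.4,1.2);
\draw[dashed,rounded corners] (5.9,-0.5) rectangle (6.9,1.7);
\node[vx] at (0,1.2) {$r$};
\node[vx] at (1.4,0.6) {$b$};
\node[vx] at (2.8,0) {$w$};
\node[vx] at (4.6,0) {$a$};
\node[vx] at (6.4,0) {$p$};
\node[vx] at (6.4,1.2) {$q$};
\node[vx] at (2.8,-1.2) {$f$};
\node at (6.4,-0.85) {$P_\beta$};
\node at (7.5,0.6) {$\Longleftarrow$};
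\node at (8.3,0.6) {$D_\beta$};
\end{tikzpicture}
\caption{A branch $\beta$ with its root and its door. The straight segments are the three branch edges.}\label{fig:branch}
\end{figure}

\item \textbf{Relays.} Let $\ell$ be a literal vertex, and let $\beta_1,\ldots,\beta_d$ be the branches in which it occurs. If $d \geq 1$, we add switches $R_{\ell,1},\ldots,R_{\ell,d}$, called the \textit{relays} of $\ell$, with
\[
\ell \to R_{\ell,1} \Rightarrow R_{\ell,2} \Rightarrow \cdots \Rightarrow R_{\ell,d} \qquad \text{and} \qquad R_{\ell,i} \Rightarrow D_{\beta_i} \quad (1 \leq i \leq d).
\]
We also set $u \to R_{x_n^1,1}$. Note that $x_n^1$ and $x_n^2$ occur in every branch.

\item \textbf{Alarms.} We partition the vertices defined so far, except $u$ and $v$, into \textit{sites}. Each variable switch, gate, relay and door is a site. For each clause gadget, the $13$ vertices of its root and its two branches form one site. Number the sites $S_1,\ldots,S_T$ so that $S_1=G_{1,1}^1$. We add switches $A_1,\ldots,A_T$, called \textit{alarms}, with
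\[
S_t \Rightarrow A_t \quad (1 \leq t \leq T) \qquad \text{and} \qquad A_1 \Rightarrow A_2 \Rightarrow \cdots \Rightarrow A_T \Rightarrow O.
\]
\end{itemize}

The hypergraph $H$ is $3$-uniform, has $O(n+m^2)$ vertices, and is computed from $\phi$ in polynomial time. A door has at most $16$ activators, since at most eight literal vertices occur in a branch, and each of its vertices activates two switches. An alarm has at most $15$ activators, and each of its vertices activates one switch. All vertices outside the doors and alarms have degree at most~$9$. Hence the maximum degree is at most~$18$.

In the Maker-Breaker game on $H$, Maker can start by picking a root $r$. After Breaker's move, one of the two branches at $r$ is untouched, as is its door. In that branch, Maker picks $w$ (forcing $b$), then $p$ (forcing $a$), then $q$, and wins on the fifth move with a vertex of the door. Thus $H$ satisfies the restrictions of Theorem~\ref{theo:main}.

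\subsection{Exchanges, probes and raids}

A switch is \textit{intact} if neither of its vertices is picked, \textit{open} if exactly one is, and \textit{split} if each player owns one. An intact switch is \textit{active} for a player who owns one of its activators. When a variable switch is split, we regard the literal owned by Right as true and the one owned by Left as false.

Suppose that a switch is active for the player to move, and that the opponent has no threat. The player may pick either vertex of the switch, and the opponent must pick the other. We say that the player \textit{splits} the switch. We will use the following three facts, which are immediate from the list of edges.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item\label{F1} When a switch is split in this way, the opponent's reply can only create a threat if it activates an open switch or lies in a branch edge.
\item\label{F2} A player who owns both vertices of a switch has a threat at each of its unpicked activators.
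\item\label{F3} Let $\sigma_1 \Rightarrow \cdots \Rightarrow \sigma_k$ be switches, each of them intact or split, and suppose that Right owns an activator of $\sigma_1$. By splitting the intact ones in order, she comes to own a vertex of each $\sigma_i$ and keeps the move, provided that Left's replies create no threat.
\end{enumerate}

Call one of the players the \textit{attacker} and the other the \textit{defender}. A branch is \textit{tidy} if the picked vertices among $a,b,f,p,q,w$ are exactly as in one of the following states.
\begin{enumerate}[label=(T\arabic*),start=0,noitemsep]
\item\label{T0} No vertex is picked.
\item\label{T1} One player owns $p$, and the other owns $q$.
\item\label{T2} The attacker owns $p$ and $a$, and the defender owns $q$ and $w$.
\item\label{T3} The attacker owns $q$ and $a$, and the defender owns $p$ and $f$.
\end{enumerate}
A position is \textit{tidy} if every switch is intact or split, no root is picked, and every branch is tidy. The starting position is tidy.

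\begin{claim}\label{cla:tidy}
In a tidy position, neither player has a threat, and if either player splits a switch then the position remains tidy. Every move of the attacker is of one of the following types.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An \emph{exchange}: the attacker picks a vertex of a switch that is active for them, or the vertex $a$ of a branch in state~\ref{T1}. This creates exactly one threat, and the position is tidy again once it is blocked.
\item A \emph{probe}: the attacker picks a vertex of an intact switch that is not active for them. This creates no threat. If the defender picks the other vertex of that switch, then the position is tidy again.
\item A \emph{raid}: the attacker picks a root or one of the vertices $a,b,f,w$ of a branch, and this is not an exchange. Either the move creates no threat, or the branch is in state~\ref{T1} and two forced moves follow inside that branch, which we count as part of the raid. After a raid, the defender is to move and neither player has a threat.
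\end{enumerate}
\end{claim}

\begin{proof}
Consider an edge $\{z\} \cup \sigma$, where $\sigma$ is a switch. If $\sigma$ is split, then the edge is dead for both players. If $\sigma$ is intact, then the edge yields no threat, and it yields one after the next move exactly when the owner of $z$ picks a vertex of $\sigma$. Splitting a lock takes its branch from state~\ref{T0} to state~\ref{T1}, and splitting any other switch leaves the branches unchanged.

Now consider the branch edges. In each of the four states, a branch edge either has at most one picked vertex or is dead for both players. The attacker can only make a threat with a branch edge which contains a vertex of theirs and none of the defender. This happens only in state~\ref{T1}, and there are four such moves.
\begin{itemize}[noitemsep]
\item[--] The attacker owns $p$ and picks $a$. The defender must pick $w$, and we reach state~\ref{T2}.
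\item[--] The attacker owns $q$ and picks $a$. The defender must pick $f$, and we reach state~\ref{T3}.
\item[--] The attacker owns $p$ and picks $w$. The defender must pick $a$, which creates a threat at $f$ because the defender owns $q$. The attacker must pick $f$.
\item[--] The attacker owns $q$ and picks $f$. The defender must pick $a$, which creates a threat at $w$ because the defender owns $p$. The attacker must pick $w$.
\end{itemize}
The first two moves are exchanges. After either of the last two sequences, the edges $\{w,a,p\}$ and $\{q,a,f\}$ are full and $w$ is the only picked vertex of $\{r,b,w\}$, so no threat remains.
\end{proof}

\subsection{Regular play}

We first describe the intended course of the game, and we show that Left can impose it. In this subsection, Right is the attacker in the definition of tidy positions. We will apply Claim~\ref{cla:tidy} to positions which are tidy except that Left owns one extra vertex. Such a vertex gives Right no additional threat.

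\begin{claim}\label{cla:left}
If Falsifier has a winning strategy on $\phi$, then Left has a winning strategy on $H$.
\end{claim}

\begin{proof}
Left's strategy has an opening and two phases.

\medskip\noindent\textit{Opening.} Left picks $g_{1,1}^1$. The gate $G_{1,1}^1$ has three activators, so if Right does not pick $\bar g_{1,1}^1$, then Left picks it and wins by~\ref{F2}. We may thus assume that she does, and the position is tidy.

Since $S_1=G_{1,1}^1$, Left can now split $A_1,\ldots,A_T$ and then $O$, where he picks $u$. Next, he splits $G_{2,1}^1,\ldots,G_{n,1}^1$, picking the main vertices. Finally, he splits $X_1^1,Y_1^1,\ldots,Y_{n-1}^1,X_n^1$ so that the valuation of copy~$1$ falsifies $\phi$. Such a valuation exists because Falsifier wins. The position is tidy, Left is to move, and no vertex of copy~$2$ has been picked.

\medskip\noindent\textit{Phase 1.} This phase has $n$ rounds, in which the variables of copy~$2$ are set. We omit the superscript, and all gates are those of copy~$2$. At the start of round $i$, the following will hold:
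\begin{quote}
The position is tidy and Left is to move. The switches $X_k$ and $Y_k$ are split for $k<i$. The switches $X_k$ for $k \geq i$ and all gates of level at least $i$ are intact.
\end{quote}
Left asks Falsifier's strategy for the value of $x_i$, given the values of the earlier variables. He picks the vertex $z \in X_i$ whose literal is to be false. Let $\bar z$ be the other vertex of $X_i$. The activators of $X_i$ are the six vertices of the gates of level $i$. By Claim~\ref{cla:tidy}, Right has the following options.
\begin{itemize}[noitemsep]
\item[--] She makes an exchange which is not in a gate of level $i$, and Left blocks. The exchange involves neither a switch $X_k$ with $k \geq i$ nor a gate of level greater than $i$, since all activators of these switches lie in intact gates. Right then faces the same options again.
\item[--] She splits a gate of level $i$. Left's reply activates $X_i$ and creates a threat at $\bar z$, so she must pick $\bar z$.
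\item[--] She picks $\bar z$ directly.
\item[--] She makes a probe elsewhere, or a raid. After this, she has no threat, and at least five activators of $X_i$ are unpicked. Left picks $\bar z$ and wins by~\ref{F2}.
\end{itemize}
Hence we may assume that Right ends up picking $\bar z$. The position is then tidy, and the switches $X_k$ for $k>i$ and the gates of level greater than $i$ are intact. If $i<n$ and $Y_i$ is intact, then it is active for Left, and he splits it arbitrarily. This ends round $i$.

\medskip\noindent\textit{Phase 2.} The valuation of copy~$2$ follows Falsifier's strategy, so both valuations falsify $\phi$. Choose $(j_1,j_2)$ such that $c_{j_s}$ is false in copy~$s$ for $s=1,2$, and consider the corresponding clause gadget. Left owns $u$ and all the literal vertices which occur in its branches.

Call a switch \textit{protected} if it is a relay of one of these literal vertices, or a door or lock of this gadget. Every activator of a protected switch is owned by Left or lies in a protected switch. Left has never chosen to split a protected switch, and Right has only split switches that were active for her. By induction on the moves, all protected switches are intact, and none is active for Right. In particular, both branches of the gadget are in state~\ref{T0}.

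Left picks the root $r$ of the gadget. Right may make some exchanges, which Left blocks. They involve neither a protected switch nor one of the two branches. Eventually, she makes a probe or a raid. It either consists of a single move or takes place in another gadget, so one of the two branches is still untouched, as is its door. Right has no threat at this point.

In that branch, Left picks $w$, forcing $b$, and then $p$, forcing $a$. These two replies create no threat: all alarms are split, the edges $\{r,b,w\}$ and $\{w,a,p\}$ are dead for Right, and $q$ and $f$ are unpicked. Left now picks $q$. By~\ref{F2}, he has threats at both vertices of the door, so he wins.
\end{proof}

\subsection{Right's defense}

We now suppose that Satisfier has a winning strategy on $\phi$, and we show that Right survives whatever Left does. From now on, Left is the attacker in the definition of tidy positions.

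We say that Right \textit{controls} a branch $\beta$ if she owns an activator of $R_{\ell,1}$ for some literal vertex $\ell$ which occurs in $\beta$. She controls every branch if she owns one of $u$, $x_n^1$, $x_n^2$. The same is true if the variable switches of one copy are all split and the valuation of that copy satisfies $\phi$. The next claim shows how control is used to answer a raid.

\begin{claim}\label{cla:close}
Suppose that Right is to move, that Left has no threat, and that Right controls every branch. Suppose also that there is a branch $\beta_0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Every switch other than $P_{\beta_0}$ is intact or split, and every branch other than $\beta_0$ is tidy.
\item If Left owns the vertex $p$ of $\beta_0$, then either Right owns its vertex $q$, or $q$ is unpicked and Right owns its vertex $a$ or $w$.
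\end{enumerate}
Then Right has a non-losing strategy.
\end{claim}

\begin{proof}
Right first deals with each branch $\beta \neq \beta_0$, using only forcing moves.
\begin{itemize}
\item[--] Suppose that $\beta$ is in state~\ref{T0}. Since Right controls $\beta$, she owns an activator of the first switch of a sequence $R_{\ell,1} \Rightarrow \cdots \Rightarrow R_{\ell,i} \Rightarrow D_\beta$. She obtains a vertex of $D_\beta$ by~\ref{F3}, and then splits $P_\beta$ by picking $p$. None of Left's replies activates $P_{\beta_0}$, which is the only switch that may be open. His last reply $q$ is the only picked vertex of $\{q,a,f\}$. By~\ref{F1}, he gets no threat.
\item[--] Suppose that $\beta$ is in state~\ref{T1} and that Left owns $p$. Right owns $q$, so she picks $a$ and forces Left to pick $f$. This gives him no threat, since $\{q,a,f\}$ is full and no alarm is open.
\item[--] In all other cases, Right already owns $p$ or $w$, and she does nothing.
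\end{itemize}
Now, in every branch $\beta \neq \beta_0$, the lock is split and the edge $\{w,a,p\}$ is dead for Left. Moreover, $\{r,b,w\}$ is dead for Left or $b$ and $w$ are unpicked, and $\{q,a,f\}$ is dead for Left or $a$ and $f$ are unpicked.

Right still has the move. With at most one move, she makes sure that she owns a vertex of $P_{\beta_0}$ and that the edge $\{w,a,p\}$ of $\beta_0$ is dead for Left.
\begin{itemize}[noitemsep]
\item[--] If Left does not own $p$, then she picks $p$, unless she owns it already.
\item[--] If Left owns $p$ and $q$ is unpicked, then she picks $q$. She owns $a$ or $w$ by (b).
\item[--] If Left owns $p$ and Right owns $q$, then she picks $w$ if it is unpicked. If Left owns $w$, then she already owns $a$, since Left has no threat.
\end{itemize}
The two other edges of $\beta_0$, namely $\{r,b,w\}$ and $\{q,a,f\}$, are disjoint. As Left has no threat, each of them is dead for him or has at least two unpicked vertices.

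We can now apply Lemma~\ref{lem:pairing} with the following pairs: the intact switches; in each branch other than $\beta_0$, the pairs $\{b,w\}$ and $\{a,f\}$, whenever the corresponding edges are not dead for Left; and two unpicked vertices from each edge of $\beta_0$ that is not dead for Left. These pairs are disjoint. They cover all the remaining edges, because Right owns a vertex of every switch that is not intact.
\end{proof}

Call a position \textit{good} if it is tidy, Left is to move, and at least one of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} Right controls every branch.
\item\label{II} The switch $O$ is intact, Right owns at least one vertex, and no vertex has been picked in one of the two copies.
\item\label{III} Right owns $v$, and there are a copy and an index $i \in \{1,\ldots,n\}$ such that, in this copy:
\begin{itemize}[noitemsep,nolistsep]
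\item[--] the switches $X_k$ and $Y_k$ for $k<i$ are split, with values that follow Satisfier's winning strategy;
\item[--] all other variable switches and all gates of level at least $i-1$ are intact;
\item[--] Left owns no main vertex, and Right owns a main vertex of level $i-2$ if $i \geq 2$.
\end{itemize}
\end{enumerate}
If $O$ gets split in a position of type~\ref{II}, then the new position is of type~\ref{I} when Right gets $u$, and of type~\ref{III} with $i=1$ when she gets $v$.

\begin{claim}\label{cla:good}
Right has a non-losing strategy from every good position.
\end{claim}

\begin{proof}
Nobody has filled an edge in a tidy position, and the game is finite. It therefore suffices to show that, after any move of Left, Right can reach either a good position or a position where Claim~\ref{cla:close} applies. Note that conditions (a) and (b) of Claim~\ref{cla:close} hold after any raid, where $\beta_0$ is the branch of the raid, or either branch at the root if Left has picked a root. Indeed, all switches are then intact or split. The two conditions are preserved when Right splits switches other than locks.

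We start with exchanges. Type~\ref{I} is clearly preserved. The activators of a gate or variable switch lie in the same copy or are equal to $v$. Hence, in type~\ref{II}, no switch of the untouched copy is active for Left. The exchange then preserves type~\ref{II} or splits $O$, and the new position is good in both cases. In type~\ref{III}, Left's vertices in the relevant copy are side vertices of level at most $i-2$ and vertices of $X_k$ and $Y_k$ for $k<i$. Within the copy, they only activate split switches, so type~\ref{III} is preserved.

Now suppose that Left has made a probe or a raid. After a probe, the probed switch is the only open one, and we say that Right \textit{answers the probe} when she picks its other vertex. After a raid, no switch is open.

\medskip\noindent\textit{Type~\ref{I}.} Right answers a probe, which restores type~\ref{I}. After a raid, Claim~\ref{cla:close} applies.

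\medskip\noindent\textit{Type~\ref{II}.} If Left has probed an alarm or $O$, then Right answers the probe, and the position is good. Suppose otherwise. Right owns a vertex of a site or of an alarm, so she owns an activator of an alarm or of $O$. Using~\ref{F3} on the alarms, she obtains an activator of $O$. Left's replies create no threat, since they only activate alarms and $O$. She then splits $O$ by picking $u$, so that she controls every branch.

If Left had made a raid, then his reply $v$ creates no threat, and Claim~\ref{cla:close} applies. If he had made a probe, then $v$ can only create a threat at the other vertex of the probed switch. Right answers the probe and reaches type~\ref{I}.

\medskip\noindent\textit{Type~\ref{III}.} All gates and variable switches below belong to the copy given by~\ref{III}. Note that Right owns an activator of the three gates of level $i-1$. There are three cases.
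\begin{itemize}
\item[1)] Left has probed a switch outside the copy. Right answers the probe, which restores type~\ref{III}.

\item[2)] Left has probed $X_k$, where necessarily $k \geq i$. Right splits one gate of each level $i-1,\ldots,k-1$, picking the main vertices. This makes $X_i,Y_i,\ldots,X_{k-1},Y_{k-1}$ active for her, as well as $Y_k$ if $k<n$. She splits these switches in order. She gives arbitrary values to $x_i,\ldots,x_{k-1}$, and she chooses the values of her own variables by Satisfier's strategy. This is possible for $y_k$ because Left's probe has determined the value of $x_k$. Left's replies create no threat by~\ref{F1}, since all activators of $X_k$ lie in gates of level $k$.

Right now answers the probe. If $k<n$, then the position is of type~\ref{III} with index $k+1$. If $k=n$, then the valuation of the copy satisfies $\phi$, and the position is of type~\ref{I}.

\item[3)] Left has probed a gate or a switch $Y_k$, or he has made a raid. Each of the levels $i-1,\ldots,n$ still has an intact gate. Right splits one at each of these levels, picking the main vertices, and then splits $X_n$ by picking $x_n$. Left's replies are side vertices and $\neg x_n$. They only activate switches of the form $X_k$, relays and alarms, none of which is open, so they create no threat by~\ref{F1}. Right now controls every branch. After a probe, she answers it and reaches type~\ref{I}. After a raid, Claim~\ref{cla:close} applies. \qedhere
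\end{itemize}
\end{proof}

It remains to answer Left's first move.

\begin{claim}\label{cla:right}
If Satisfier has a winning strategy on $\phi$, then Right has a non-losing strategy on $H$.
\end{claim}

\begin{proof}
Left's first move $z$ is a probe or a raid. If it is a probe, then Right answers it. The position is then of type~\ref{II} if $z \notin O$, and of type~\ref{I} or~\ref{III} if $z \in O$. In all cases, Claim~\ref{cla:good} applies.

Suppose that it is a raid, so that $z$ is a root or one of the vertices $a,b,f,w$ of a branch. Let $S_t$ be the site containing $z$, and write $A_t=\{\nu,\bar\nu\}$. Right picks $\nu$. If Left's second move is neither $\bar\nu$ nor a forcing move, then Right picks $\bar\nu$ and wins by~\ref{F2}, since $A_t$ has at least $11$ unpicked activators.

Suppose that Left makes a forcing move $z'$. The edge $\{z\} \cup A_t$ is dead for him. All other edges containing $z$ are branch edges, and they pairwise intersect only in $z$. Hence $z$ and $z'$ lie in exactly one edge $\{z,z',z''\}$, which is a branch edge. Right picks $z''$. Left then has no threat, whereas Right has a threat at $\bar\nu$, because $z'' \in S_t$ activates $A_t$. So Left must pick $\bar\nu$.

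In both remaining cases, we reach a position where Right is to move, $A_t$ is split, and Left has no threat. The only other picked vertices are $z$, or $z,z',z''$. Let $\beta_0$ be a branch which contains these vertices, apart from the root. Condition (a) of Claim~\ref{cla:close} holds. So does condition (b): if Left owns $p$, then $\{z,z',z''\}=\{w,a,p\}$, so that Right owns $a$ or $w$ and $q$ is unpicked.

Right now splits $A_{t+1},\ldots,A_T$ and then $O$, where she picks $u$. Left's replies do not activate $P_{\beta_0}$, so they create no threat by~\ref{F1}. Right controls every branch, and Claim~\ref{cla:close} applies.
\end{proof}

By Claims~\ref{cla:left} and~\ref{cla:right}, Left has a winning strategy on $H$ if and only if Falsifier has a winning strategy on $\phi$. Since \PS{} is closed under complement, Theorem~\ref{theo:main} follows.

\section{Conclusion}\label{section4}

The complexity of both the Maker-Maker and the Maker-Breaker conventions is now known for every rank. Rank~$3$ is the only one in which they differ. Theorem~\ref{theo:main} also shows that achievement positional games are \PS-complete when both players have exactly the same edges, all of size~$3$. This removes the prescribed first round from the corresponding result of \cite{GSu}.

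We have not tried to optimize the maximum degree, and we do not know the smallest bound for which $3$-uniform Maker-Maker games remain hard. Our proof also leaves open the case of \textit{linear} hypergraphs, in which two distinct edges share at most one vertex. This is the case that Kutz \cite{Kutz} solved for Maker-Breaker games of rank~$3$. A switch with two activators already violates linearity, and such switches provide both the traps and the disjunctions in our construction, so a different idea seems to be needed.

\end{document}
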